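# Matrix Product Operators of Polynomial Bond Dimension Approximately Diagonalize Ergodic and Localized Spin Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nearest-neighbor spin-1/2 chain, localized or ergodic, is approximately diagonalized by a matrix product operator (MPO) of polynomial bond dimension. First, we construct an exactly unitary MPO that brings the off-diagonal variance per site below $\varepsilon$ on all sufficiently long chains. Its bond dimension is polynomial in $1/\varepsilon$ and independent of the length $L$, whereas the bound obtained by cutting the chain into blocks is exponential in $1/\varepsilon$. Second, if an arbitrarily small fixed deviation from unitarity is allowed, the full spectrum can be resolved to a root-mean-square accuracy $\delta$ that does not grow with $L$, at a bond dimension polynomial in $L$ and $e^{1/\delta}$. Both results are constructive and hold for each disorder realization.

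## I. Introduction

A many-body localized (MBL) Hamiltonian $H$ is diagonalized by a quasilocal unitary $U$ [1]. This structure has been proved at strong disorder under an assumption on level attraction, and unconditionally for certain heavy-tailed couplings [2,3]. It suggests that a single tensor network can store all $2^L$ eigenstates. Ergodic eigenstates have volume-law entanglement, so such networks have mainly been regarded as a tool for the localized phase.

Several numerical methods follow this route. Spectral tensor networks and variational circuits approximate $U$ by layers of local gates [4–7]. A recent branching scheme treats the clean Heisenberg chain on 30 sites, at a cost exponential in $L$ [8].

Continuous unitary transformations generate $U$ by a flow [9], which can be integrated with MPOs [10]. The starting point of our work is the variational scheme of Liu, Herre, Kennes, and Karrasch [11], called VCUTs. They monitor the off-diagonal variance $V$ of the transformed Hamiltonian and find it strongly suppressed in the disordered XXZ chain up to $L=48$. Their evidence is numerical, their truncated $U$ is only approximately unitary, and they identify the ergodic regime as the main limitation.

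Few guarantees hold without localization. Diagonalizing disconnected blocks of $\ell$ spins gives $V\le L/\ell$ at bond dimension $D\le2^\ell$. We know of no published bound for general chains in which $V/L$ decays as a power of $D$. More is known for individual states. Energy filtering turns a product state into one matrix product state (MPS) with variance $O(1)$ and nearly linear bond dimension [12,13], but it does not produce a basis.

In this work, we prove two bounds for the complete basis. Theorem 1 gives an exactly unitary MPO with
$$V=O\big(L\,D^{-1/48}+L^{5/6}\big).$$
Theorem 2 allows a small unitarity defect and makes the total residual independent of $L$. Neither assumes disorder, localization, or any property of the level statistics. The exponents are large, so the theorems concern scaling and do not improve the numerical accuracy reached at $L\le48$.

Section II defines the model and Sec. III gives the two constructions. The theorems are proved in Sec. IV and applied to dynamics in Sec. V. Sections VI and VII discuss their meaning and limits. The appendices prove three lemmas.

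## II. The Model

We consider the open chain
$$H=\sum_{j=1}^{L-1}\sum_{a,b}J_j^{ab}\sigma_j^a\sigma_{j+1}^b+\sum_{j=1}^L\mathbf h_j\cdot\boldsymbol\sigma_j \tag{1}$$
with arbitrary real coefficients. We choose units in which every bond term and every field term has operator norm at most one, so $\|H\|\le2L$. After rescaling, Eq. (1) includes the XXZ chain of Ref. [11] at any anisotropy $\Delta$ and disorder strength $W$.

We write $\operatorname{tr}$ for the normalized trace and $\|X\|_k=(\operatorname{tr}|X|^k)^{1/k}$. For a unitary $U$, the figure of merit of Refs. [10,11] is
$$V(U)=\frac1{2^L}\sum_{s\ne s'}|\langle s|UHU^\dagger|s'\rangle|^2=\min_{K\ \mathrm{diagonal}}\|UHU^\dagger-K\|_2^2 . \tag{2}$$
This equals the mean energy variance of the basis states $U^\dagger|s\rangle$.

An operator whose Schmidt rank is at most $D$ across every bond is an MPO of bond dimension $D$. Bond dimensions at most multiply under products and add under sums.

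## III. The Method

### A. Storing the energy in a register

Split $H$ into even and odd bonds, $H\approx A+B$. Each part is easy to diagonalize alone. We move the value of $B$ into a few idle spins, using a permutation of its eigenstates that leaves almost all matrix elements of $A$ in place. This is possible because a long sum reveals little about any one of its terms. The idea is related to reversible entropy compression [14] and to distance-preserving bijections of the Boolean cube [15], but we use no result from those works.

Fix an integer $m\ge2$. Let $N=4^r$ and $N'=4^{r'}$ be the smallest powers of four with $N\ge m^{15}$ and $N'\ge m^9$.

*a. Cells.* Divide the chain into cells of $2r+2m^6$ spins, the last possibly shorter. The first $2r$ spins of a cell form its *register*, with $N$ basis states $y$. The others are paired into $n\le m^6$ dimers. In each cell we keep two sets of terms:

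- $B$ is the sum of the couplings inside the dimers.
- $A=\sum_{i=1}^{n-1}a_i$, where $a_i$ consists of the coupling between dimers $i$ and $i+1$ and the fields on the two spins it joins.

All other terms are discarded. The $a_i$ act on disjoint pairs of spins, so a product $U_A$ of two-spin gates diagonalizes $A$.

By the singular value decomposition of $J_j$, single-spin rotations bring each dimer coupling to the form $\sum_a\lambda_a\sigma^a\otimes\sigma^a$. It is therefore diagonal in a basis of maximally entangled states, which we label by a *letter* $s_i\in\{0,1,2,3\}$. Let $U_B$ map these bases to the computational basis. In this frame
$$B(s)=\sum_i b_i(s_i),$$
where $|b_i|\le1$ and each $b_i$ has mean zero. Every $a_i$ has **zero diagonal**, because the single-spin marginals of the basis states are maximally mixed. Probabilities in this construction refer to uniformly random $(y,s)$.

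*b. Counting.* Divide the letters into $G\le m^3$ consecutive groups of at most $m^3$ letters. Let $B_g$ be the part of $B$ in group $g$. The first $r'$ letters of the group serve as a *counter* $z$, and we initially let $F(z)$ be their energy.

The remaining letters are absorbed from left to right. To absorb $s_i$, sort the $4N'$ pairs $(z,s_i)$ by $F(z)+b_i(s_i)$ and cut the list into runs of four. Map the $t$-th pair of run $z'$ to $(z',t)$, with $t\in\{0,1,2,3\}$. Then redefine $F(z')$ as the mean of that run.

Call the product of these permutations $\Gamma_g$, the final function $F_g$, and the final counter value $z(s)$. A group with at most $r'$ letters is its own counter.

*c. Rounding.* Set
$$\beta_g(z)=\lfloor(F_g(z)+u_g)/m\rfloor .$$
The offset $u_g\in\{0,\dots,m-1\}$ minimizes the sum, over adjacent pairs of letters in the group, of the probability that varying this pair can change $\beta_g(z(s))$.

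*d. Transfer.* Let $\nu_g$ be the distribution of $\beta_g$. Let $\mu_0$ be uniform on $\{0,\dots,M-1\}$ with $M=\lceil m^{3/2}\rceil$, and put $\mu_g=\mu_{g-1}*\nu_g$. Choose integer labels $q_g(y)$ such that, for each $E$, the number of $y$ with $q_g(y)=E$ differs from $N\mu_g(E)$ by less than one.

The transfer gate is a permutation $(y,z)\mapsto(y',z')$ that aims to satisfy
$$q_g(y')=q_{g-1}(y)+\beta_g(z). \tag{3}$$
It is built in three rounds.

1. For each $\beta$, choose a largest partial injection $\iota_\beta$ of register states with $q_g(\iota_\beta(y))=q_{g-1}(y)+\beta$. Map $(y,z)$ to $(\iota_{\beta_g(z)}(y),z)$ wherever this is defined. Call these inputs *regular*.
2. Match as many of the remaining inputs and outputs as Eq. (3) allows.
3. Match the rest arbitrarily. Call these inputs *lossy*.

Let $\Pi_g$ apply $\Gamma_g$, then the transfer gate, then $\Gamma_g^{-1}$. On regular inputs, $\Pi_g$ changes no letter. With $\Pi=\Pi_G\cdots\Pi_1$, the transformation in each cell is
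$$U=U_AU_B^\dagger\,\Pi\,U_B . \tag{4}$$

### B. Filtered random strings

The second construction builds a random operator $Y$ with $HY\approx YK$ and then flattens its singular values. It combines energy filters [12,13], the sine window of phase estimation [16], the semicircle law for sums of Pauli strings [17], and polynomial transformation of singular values [18].

Given $0<\delta,\gamma\le1$, set
$$p=\lceil384^2\gamma^{-4}\rceil,\qquad T=\frac{704\sqrt p}{\gamma\delta},\qquad \tau=\frac{\pi}{4L},\qquad \Omega=\lceil T/\tau\rceil .$$
Let $\theta$ be the largest power of $1/2$ not exceeding $e^{-c_1p}\Omega^{-3}$, and let $n_P=\lceil e^{c_2(p^2+p\ln\Omega)}\rceil$. The absolute constants $c_1,c_2$ are fixed in Appendix C. If $2^L<n_P$, we diagonalize $H$ exactly. Otherwise we proceed as follows.

*a. Energy windows.* For integers $-\Omega/2<w\le\Omega/2$, define $E_w=2\pi w/(\Omega\tau)$ and
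$$f_w(E)=\frac{\sqrt2}{\Omega}\sum_{j=0}^{\Omega-1}\sin\Big(\frac{\pi j}{\Omega}\Big)e^{ij\tau(E-E_w)} . \tag{5}$$
Write $f_w=f_w(H)$. The weights $\rho_w=\operatorname{tr}f_w^\dagger f_w$ sum to one by Lemma 2 below. Choose diagonal projectors $P_w$ on the first $\log_2(1/\theta)$ spins with $\sum_wP_w=1$ and $|\operatorname{tr}P_w-\rho_w|\le2\theta$. Set
$$K=\sum_wE_wP_w,\qquad d_w=\operatorname{tr}P_w+2\theta .$$

*b. Random operator.* Draw independent uniform Pauli strings $\sigma_\alpha$ on the whole chain and independent uniform phases $\xi_\alpha$. Define
$$Y=\frac1{\sqrt{n_P}}\sum_{\alpha=1}^{n_P}\xi_\alpha Y(\sigma_\alpha),\qquad Y(\sigma)=\sum_w d_w^{-1/2}f_w\,\sigma P_w . \tag{6}$$

*c. Flattening.* Let
$$\phi(x)=\frac1Z\int_0^{x/2}(1-v^2)^{2p}\,dv,\qquad Z=\int_0^1(1-v^2)^{2p}\,dv . \tag{7}$$
This is an odd increasing polynomial of degree $4p+1$ with $\phi(2)=1$. We let functions act on the singular values of $Y$, so $\phi(Y)$ is $Y$ times a polynomial in $Y^\dagger Y$. Finally, with $\Omega'=\lceil16/(\delta\tau)\rceil$, define
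$$S=\mathcal A(\phi(Y)),\qquad \mathcal A(X)=\frac1{\Omega'}\sum_{j=0}^{\Omega'-1}e^{ij\tau H}Xe^{-ij\tau K}. \tag{8}$$
The transformation $U$ is an MPO approximation of $S^\dagger$.

### C. Implementation details

We count arithmetic operations on real numbers. The first construction only sorts and matches lists of length $\mathrm{poly}(m)$. The probabilities that determine $u_g$ are found by propagating along the group the joint distribution of 16 counter values, one for each value of the varied pair. The total cost is $L\,\mathrm{poly}(m)$.

The second construction uses Osborne's theorem [19]. For every $t$ and $\epsilon_0\in(0,1)$, the operator $e^{itH}$ is within $\epsilon_0$ in operator norm of a unitary MPO whose bond dimension and construction time are
$$\exp\big[O\big(|t|+\ln(L/\epsilon_0)\big)\big]. \tag{9}$$
The $\rho_w$ are linear combinations of traces $\operatorname{tr}e^{itH}$, so these MPOs also give them to the required accuracy.

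## IV. Results

### A. Exactly unitary diagonalization

**Theorem 1.** *For every chain (1) and every integer $m\ge2$, the unitary (4) is an MPO with*
$$D\le2^{10}m^{48},\qquad V(U)\le400\Big(\frac Lm+2m^5\Big). \tag{10}$$
*Its tensors can be computed in time $L\,\mathrm{poly}(m)$.*

Taking $m=\lceil1200/\varepsilon\rceil$ gives $V\le\varepsilon L$ with $D=O(\varepsilon^{-48})$ for all $L\ge m^6$. Taking $m=\lfloor L^{1/6}\rfloor$ gives a complete orthonormal basis of MPS with $D\le2^{10}L^8$ and subextensive mean variance $O(L^{5/6})$.

For the XXZ chain with exchange $J_0$, the initial variance is $(L-1)J_0^2/8$. Any prescribed relative suppression, such as the factor $10^{-5}$ used in Ref. [11], is therefore reached on all long chains at an $L$-independent bond dimension. This holds at every $W$.

The proof rests on one lemma. An *$i$-fiber* is a set of 16 configurations $(y,s)$ that agree except in $s_i,s_{i+1}$. It is *rigid* if $\Pi$ leaves these two letters unchanged and maps it onto an $i$-fiber.

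**Lemma 1** (Appendix A). *Write $(y',s')=\Pi(y,s)$.*

*(a) There is a function $Q$ of the register, with mean zero, such that $\mathbb E\,[B(s)-Q(y')]^2\le49m^5$.*

*(b) $\sum_{i}\Pr(\text{the }i\text{-fiber of }(y,s)\text{ is not rigid})\le16m^5$.*

*Proof of Theorem 1.* We work in one cell, in the frame defined by $U_B$. Lemma 1(a) says that
$$\|\Pi B\Pi^\dagger-Q\|_2\le7m^{5/2}.$$

Let $\Theta_i$ project onto the non-rigid $i$-fibers, and let $\Theta_i'=\Pi\Theta_i\Pi^\dagger$. Both project onto unions of $i$-fibers, so both act trivially on letters $i$ and $i+1$. Rigidity gives $\Pi a_i(1-\Theta_i)\Pi^\dagger=a_i(1-\Theta_i')$. Hence
$$\Pi A\Pi^\dagger-A=\Pi\Big(\sum_ia_i\Theta_i\Big)\Pi^\dagger-\sum_ia_i\Theta_i' . \tag{11}$$

The three terms in $a_i$ are orthogonal, so $\|a_i\Theta_i\|_2^2\le3\operatorname{tr}\Theta_i$. Since $a_i$ has zero diagonal, $a_i\Theta_i$ only connects distinct configurations in the same $i$-fiber. Thus $a_i\Theta_i$ and $a_j\Theta_j$ are orthogonal when $|i-j|\ge2$. Separating even and odd $i$ and using Lemma 1(b),
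$$\Big\|\sum_ia_i\Theta_i\Big\|_2^2\le6\sum_i\operatorname{tr}\Theta_i\le96m^5 .$$
The same bound holds for $\Theta_i'$, so Eq. (11) has norm at most $2\sqrt{96}\,m^{5/2}$.

In the original frame, $U_A$ and $U_B$ do not touch the register. Therefore $U(A+B)U^\dagger$ differs from the diagonal operator $Q+U_AAU_A^\dagger$ by a traceless operator of norm at most $(7+2\sqrt{96})m^{5/2}$. These errors are orthogonal for different cells.

The discarded terms are also mutually orthogonal, and there are at most $4r+4\le2m^5$ of them per cell. There are at most $L/(2m^6)+1$ cells, so
$$V\le\big(7+2\sqrt{96}+\sqrt2\big)^2m^5\Big(\frac{L}{2m^6}+1\Big)\le400\Big(\frac Lm+2m^5\Big).$$

To bound $D$, consider a cut inside a cell, an even number of spins from its left end. Apply each gate of $\Pi$ on one side of the cut, carrying systems across when needed. The register crosses at most once in each direction, and so does the counter of the group containing the cut. Each crossing multiplies the Schmidt rank by at most the dimension carried. Hence $\Pi$ has rank at most $N^2N'^2\le256m^{48}$, and the carried indices give its tensors explicitly.

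No gate of $U_B$ crosses such a cut. At most one gate of $U_A$ does, which costs a factor of four. The remaining cuts are not crossed by $U_A$, and moving the cut by one spin costs $U_B^\dagger\Pi U_B$ at most a factor of four. ∎

Each gate is the exponential of an anti-Hermitian operator on the same spins. Switching these generators on one at a time gives a continuous unitary transformation from the identity to $U$. The same counting shows that the bound on $D$ holds along the whole path.

### B. Full spectrum at size-independent resolution

**Theorem 2.** *For every chain (1) and all $0<\delta,\gamma\le1$, there are MPOs $U$ and $K$, with $K$ real and diagonal, of bond dimension at most*
$$D=\big(L\,e^{1/\delta}\big)^{c\gamma^{-16}}, \tag{12}$$
*where $c$ is an absolute constant, such that:*

*(i) $\|UH-KU\|_2\le\delta$.*

*(ii) $\|U-U_0\|_2\le\gamma$ and $\|U-U_0\|_4^2\le2\gamma$ for some unitary $U_0$.*

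*(iii) The sorted eigenvalues of $H$ and $K$ differ by at most $\delta$ in root mean square.*

*A randomized algorithm finds them in time $D^{O(1)}$ with probability at least $1/3$.*

Thus the $2^L$ states $U^\dagger|s\rangle$ are MPS, they lie close to an orthonormal basis, and they satisfy the eigenvalue equation with mean-square residual at most $\delta^2$. At fixed $\gamma$, a polynomial bond dimension allows $\delta=1/\ln L$, so the total residual vanishes as the chain grows. This extends the single filtered state of Ref. [13] to a complete family, at the price of a larger polynomial. Statement (iii) alone is a filtered density-of-states estimate of a familiar kind [20]. The new content is that (i) and (ii) hold together.

Write $\partial X=HX-XK$. We need two lemmas.

**Lemma 2** (Appendix B). *For $|E|\le2L$,*
$$\sum_w|f_w(E)|^2=1,\qquad\sum_w(E-E_w)^2|f_w(E)|^2\le(11/T)^2 .$$

**Lemma 3** (Appendix C). *If $2^L\ge n_P$, then*
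$$\mathbb E\,\|1-\phi(Y)^\dagger\phi(Y)\|_2^2\le2/\sqrt p,\qquad\mathbb E\,\|\partial Y\|_2^2\le(11/T)^2 .$$

*Proof of Theorem 2.* If $2^L<n_P$, exact diagonalization has bond dimension at most $2^L$, which obeys Eq. (12). Assume $2^L\ge n_P$. By Markov's inequality, with probability at least $1/3$,
$$\|1-\phi(Y)^\dagger\phi(Y)\|_2\le(6/\sqrt p)^{1/2}\le\gamma/8,\qquad\|\partial Y\|_2\le20/T . \tag{13}$$

*a. Clipping.* Let $S_0$ be a unitary polar factor of $Y$, and let $\bar\phi$ be $\phi$ clipped to $[-1,1]$. For $x\ge0$, both $|\phi-\bar\phi|$ and $|\bar\phi-1|$ are at most $|1-\phi|$. Since $\phi\ge0$ there, both $|1-\phi|$ and $|1-\phi|^2$ are at most $|1-\phi^2|$. Equation (13) therefore bounds each of
$$\|\phi(Y)-\bar\phi(Y)\|_2,\qquad\|\phi(Y)-\bar\phi(Y)\|_4^2,\qquad\|\bar\phi(Y)-S_0\|_2$$
by $\gamma/8$.

Bernoulli's inequality gives $Z\ge\frac23(2p)^{-1/2}$. Hence $\bar\phi$ has Lipschitz constant at most $1/(2Z)\le1.1\sqrt p$. Put $\mathcal Y=\begin{pmatrix}0&Y\\Y^\dagger&0\end{pmatrix}$. In an eigenbasis of $\mathcal Y$, the entries of $[H\oplus K,\bar\phi(\mathcal Y)]$ are those of $[H\oplus K,\mathcal Y]$ multiplied by difference quotients of $\bar\phi$. It follows that
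$$\|\partial\bar\phi(Y)\|_2\le22\sqrt p/T=\gamma\delta/32 . \tag{14}$$

*b. Averaging.* Take matrix elements between eigenvectors of $H$ and $K$ with energy difference $x$. The map $\partial$ multiplies them by $x$, and $\mathcal A$ multiplies them by $\chi(x)=\frac1{\Omega'}\sum_je^{ij\tau x}$. Since $\|K\|\le4L$, we have $|\tau x|\le3\pi/2$, and in this range
$$|e^{i\tau x}-1|\ge0.3\,|\tau x| . \tag{15}$$
Consequently
$$|x\chi(x)|\le\frac{2}{0.3\,\Omega'\tau}\le0.42\,\delta,\qquad|1-\chi(x)|\le\frac{8|x|}\delta .$$

The first bound and $\|\phi(Y)\|_2\le9/8$ give $\|\partial S\|_2\le\delta/2$. The second bound and Eq. (14) give $\|\mathcal A\bar\phi(Y)-\bar\phi(Y)\|_2\le\gamma/4$.

The operator $\mathcal A\bar\phi(Y)-S_0$ thus has 2-norm at most $3\gamma/8$ and operator norm at most two. Its squared 4-norm is at most $3\gamma/4$. As $\mathcal A$ contracts all these norms,
$$\|S-S_0\|_2\le\gamma/2,\qquad\|S-S_0\|_4\le\sqrt{\gamma/8}+\sqrt{3\gamma/4}.$$

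*c. Bond dimension.* Expand $S$ using Eqs. (5)–(8). Each term is a product of at most $4p+2$ evolutions $e^{itH}$ with $|t|\le T$, together with $O(p)$ Pauli strings and diagonal contractions on the first $\log_2(1/\theta)$ spins. The number of terms and the sum of the absolute values of their coefficients are both at most
$$\mathcal N=(n_P\Omega/\theta)^{O(p)}=\exp[O(p^3+p^2\ln\Omega)].$$

Replace each evolution by its MPO (9), with $\epsilon_0=\gamma\delta/[12L(4p+2)\mathcal N]$. This changes $S$ by at most $\gamma\delta/(12L)$ in operator norm. Because $\|H\|+\|K\|\le6L$, it changes $\partial S$ by at most $\delta/2$. Let $U$ be the adjoint of the result and $U_0=S_0^\dagger$. Then (i) and (ii) hold.

The logarithm of the bond dimension is
$$O\big(pT+p^4+p^3\ln\Omega\big)=O\big(\gamma^{-16}(\ln L+1/\delta)\big).$$
All steps take time polynomial in the resulting bound.

*d. Eigenvalues.* Pick a uniformly random eigenvalue $E$ of $H$, and then pick $w$ with probability $|f_w(E)|^2$. By Lemma 2, $E-E_w$ has root mean square at most $11/T$, and $w$ has distribution $\rho_w$.

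Changing this distribution to $\operatorname{tr}P_w$ moves probability at most $\Omega\theta$ over a distance at most $8L$. The two spectra therefore admit a coupling with root-mean-square distance at most $11/T+8L/\Omega\le\delta$. The sorted matching is the optimal coupling, which proves (iii). ∎

## V. Real-Time Dynamics

Theorem 2 also controls the autocorrelation function studied in Ref. [11],
$$C(t)=\operatorname{tr}\big[e^{iHt}\sigma_j^ze^{-iHt}\sigma_j^z\big].$$
No orthogonalization of the approximate eigenstates is needed.

Differentiating $e^{-iKt}Ue^{iHt}$ and using (i) gives $\|Ue^{iHt}-e^{iKt}U\|_2\le\delta|t|$. By (ii), $U_0^\dagger e^{iKt}U_0$ is then within $2\gamma+\delta|t|$ of $e^{iHt}$. Replacing $U_0$ by $U$ adds at most $2\|U-U_0\|_2+\|U-U_0\|_4^2\le4\gamma$. Hence
$$\|e^{iHt}-U^\dagger e^{iKt}U\|_2\le\omega,\qquad\omega=6\gamma+\delta|t| . \tag{16}$$
By the Cauchy–Schwarz inequality, evaluating $C(t)$ with $U^\dagger e^{iKt}U$ in place of $e^{iHt}$ makes an error of at most $2\omega+\omega^2$. This is uniform in $L$ and in the disorder. It shows that the approximate eigenbasis reproduces the dynamics for $|t|\ll1/\delta$, although it is no faster than direct time evolution.

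## VI. Insight on the Role of Localization

Both theorems apply to every chain of the form (1), including those that thermalize. Volume-law entanglement of the exact eigenstates therefore does not force an exponential cost on an approximate eigenbasis. In particular, a variance per site that decays as a power of an $L$-independent bond dimension is not, by itself, evidence of localization.

Localization provides something our constructions do not claim, namely local integrals of motion. The unitary (4) is not a shallow circuit. It correlates $O(m^6)$ spins through a register of only $O(\ln m)$ spins, so its range is polynomial in $1/\varepsilon$ while its entanglement is logarithmic. A generic block unitary of that range would need an exponentially larger bond dimension.

## VII. Discussion

We have shown that the MPO ansatz and figure of merit of VCUTs admit polynomial guarantees without any localization assumption. With exact unitarity, the variance per site falls as a power of the bond dimension until the total variance reaches $O(L^{5/6})$. With a small unitarity defect, the total residual can be made independent of $L$, or even vanishing, at polynomial cost.

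The results have several limits. We have not optimized the constants, and the bounds become useful only at sizes far beyond current simulations. We report no numerical tests. The errors are averages over all $2^L$ states, so they say nothing about a particular state at the edge of the spectrum. Our transformations need not conserve the magnetization. We also do not prove that the Wegner flow, or any variational optimizer, finds them.

Two questions remain open. Can an exactly unitary MPO of polynomial bond dimension reach $V=O(1)$ for every chain? And can the register construction be turned into a flow generator that helps in the ergodic regime at practical bond dimensions?

## Appendix A: Estimates for the register

We prove Lemma 1. Here $\operatorname{sd}$ denotes standard deviation and $\operatorname{TV}$ denotes total variation distance.

*a. Counting error.* Consider a group of $k\le m^3$ letters. Let $z_i$ be the counter after $s_i$ is absorbed, and let $F^{(i)}$ be the corresponding function. Define
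$$e_i=F^{(i-1)}(z_{i-1})+b_i(s_i)-F^{(i)}(z_i).$$
All gates are permutations, so $z_i$ is uniform. The pair $(e_i,z_i)$ is independent of the later letters, and $\mathbb E[e_i\mid z_i]=0$. Each later error depends only on $z_i$ and the later letters. Hence the $e_i$ are orthogonal.

The sorted values lie in $[-k,k]$, so the widths of the runs sum to at most $2k$. The variance within a run is at most a quarter of its squared width. Thus $\mathbb Ee_i^2\le k^2/N'$, and $e=B_g(s)-F_g(z(s))$ satisfies
$$\mathbb Ee^2\le k^3/N'\le1 . \tag{A1}$$

*b. Rounding error.* The difference $F_g-m\beta_g$ lies in an interval of length $m$, and $\operatorname{sd}(B_g)\le m^{3/2}$. Therefore
$$\operatorname{sd}(B_g-m\beta_g)\le1+m/2\le m,\qquad\operatorname{sd}(\beta_g)\le\sqrt m+1\le2\sqrt m . \tag{A2}$$
Two independent copies of $\beta_g$ consequently satisfy $\mathbb E|\beta-\beta'|\le3\sqrt m$.

Now take an $i$-fiber with both letters in the group. On it, $B_g$ varies by at most 4. The error $e$ varies by at most $(2\sum_{\rm fiber}e^2)^{1/2}$, whose mean is at most $\sqrt{32}<6$ by Eq. (A1).

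If $F_g$ varies by $v$ on the fiber, then at most $v+1$ offsets make $\beta_g$ nonconstant there. Averaging over the $m$ offsets shows that the minimizing one satisfies
$$\sum_i\Pr(\beta_g\text{ is nonconstant on the }i\text{-fiber})\le11k/m . \tag{A3}$$

*c. Transfer error.* Since $|\beta_g|\le m^2$, all $\mu_g$ are supported on one interval of at most $R=3m^5$ integers. The distribution of $q_g(y)$ is thus within $R/(2N)$ of $\mu_g$ in total variation. The input $(y,z)$ of each transfer gate is uniform, because all preceding gates are permutations.

The lossy fraction equals the total variation distance between the distributions of the two sides of Eq. (3), for uniform inputs and outputs. Both are within $R/(2N)$ of $\mu_g$, so
$$\Pr(\text{lossy})\le R/N . \tag{A4}$$

For fixed $\beta$, the irregular fraction is the distance between the distributions of $q_{g-1}(y)+\beta$ and $q_g(y)$. It is at most $R/N+\operatorname{TV}(\mu_{g-1}*\delta_\beta,\mu_g)$, where $\delta_\beta$ is the point mass at $\beta$.

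Shifts of $\mu_0$ by $\beta$ and $\beta'$ are at distance at most $|\beta-\beta'|/M$, and convolution does not increase this distance. Averaging over independent $\beta,\beta'\sim\nu_g$ gives
$$\Pr(\text{irregular})\le\frac RN+\frac{3\sqrt m}{M}\le\frac4m . \tag{A5}$$

*d. Proof of (a).* Let $\zeta=q_G(y')-q_0(y)-\sum_g\beta_g$. It vanishes unless some step is lossy. It always obeys $|\zeta|\le R$, because both $q_G(y')$ and $q_0(y)+\sum_g\beta_g$ lie in the common interval. By Eq. (A4), $\mathbb E\zeta^2\le GR^3/N\le27m^3$. We have
$$B(s)-mq_G(y')=\sum_g(B_g-m\beta_g)-mq_0(y)-m\zeta .$$
The groups are independent, so by Eq. (A2) the sum has standard deviation at most $m\sqrt G\le m^{5/2}$. The other two terms contribute at most $\frac12m^{5/2}$ and $\sqrt{27}\,m^{5/2}$. The total is below $7m^{5/2}$. Since $B$ has mean zero, $Q=m(q_G-\mathbb Eq_G)$ satisfies (a).

*e. Proof of (b).* Suppose letters $i$ and $i+1$ lie in group $g$. The steps before $g$ do not read them, so they act identically on all 16 points of an $i$-fiber.

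If $\beta_g$ is constant on the fiber and the input to step $g$ is regular, then step $g$ changes no letter and gives all 16 points the same register value. The later steps again act identically on them. The fiber is therefore rigid.

Fewer than $G$ values of $i$ straddle two groups. Equations (A3) and (A5) bound the sum in (b) by $15n/m+G\le16m^5$. ∎

## Appendix B: Estimates for the energy windows

We prove Lemma 2. Put $x_j=\sqrt{2/\Omega}\,\sin(\pi j/\Omega)$, so that $x_0=x_\Omega=0$. The discrete Parseval identity gives $\sum_w|f_w(E)|^2=\sum_jx_j^2=1$.

Multiplying $f_w(E)$ by $e^{i\tau(E-E_w)}-1$ replaces its coefficients $x_j$ by $x_{j-1}-x_j$, for $j=1,\dots,\Omega$. Parseval's identity then gives
$$\sum_w|e^{i\tau(E-E_w)}-1|^2|f_w(E)|^2=\sum_{j=1}^\Omega(x_j-x_{j-1})^2=4\sin^2\frac{\pi}{2\Omega}\le\frac{\pi^2}{\Omega^2}.$$
Equation (15) and $\Omega\tau\ge T$ complete the proof. ∎

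## Appendix C: Singular values of the random operator

We prove Lemma 3. The Pauli average is $\mathbb E\,\sigma X\sigma=(\operatorname{tr}X)\,1$. Together with Lemma 2, it gives the second claim:
$$\mathbb E\|\partial Y\|_2^2=\sum_w\frac{\operatorname{tr}P_w}{d_w}\operatorname{tr}\big[(H-E_w)^2f_wf_w^\dagger\big]\le(11/T)^2 .$$
For the first claim we compute the moments $\mathbb E\operatorname{tr}(Y^\dagger Y)^k$ for $1\le k\le8p+2$.

*a. Reduction to pairings.* Expand each of the $2k$ factors using Eq. (6), and group the terms by the partition of positions into equal indices $\alpha$. There are at most $(2k)^{2k}$ partitions. Since $\|Y(\sigma)\|\le\Omega\theta^{-1/2}$, every trace is bounded by $(\Omega^2/\theta)^k$.

The random phases remove all partitions containing a singleton. Among the pairings, they keep only the $k!$ that pair each $Y$ with a $Y^\dagger$. Each of these has weight $n_P^{-k}\,n_P(n_P-1)\cdots(n_P-k+1)$, which is within $k^2/(2n_P)$ of one. Every other surviving partition has fewer than $k$ blocks and weight at most $1/n_P$.

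*b. Crossing pairings.* The identity $\mathbb E\,\sigma\otimes\sigma=2^{-L}\,\mathrm{SWAP}$ is the covariance of the Gaussian unitary ensemble, so the standard genus expansion applies [21]. A pairing in $\operatorname{tr}(\sigma X_1\sigma X_2\cdots\sigma X_{2k})$ evaluates to $4^{-Lh}$ times a product of normalized traces of products of the $X_i$. The genus $h$ is at least one if the pairing crosses.

After expanding the sums over $w$, all $X_i$ are contractions. A crossing pairing therefore contributes at most $4^{-L}(\Omega^2/\theta)^k$.

*c. Noncrossing pairings.* A noncrossing pairing evaluates to the trace of an expression built from the identity by taking products and applying the maps
$$\Phi(X)=\mathbb E\,Y(\sigma)XY(\sigma)^\dagger,\qquad\Psi(X)=\mathbb E\,Y(\sigma)^\dagger XY(\sigma).$$
One map appears for each pair. These maps are completely positive and mutually adjoint, and
$$\Phi(1)=\sum_w\frac{\operatorname{tr}P_w}{d_w}f_wf_w^\dagger\le1,\qquad\Psi(1)=\sum_w\frac{\rho_w}{d_w}P_w\le1 .$$
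Both are therefore contractions in the operator norm and in $\|\cdot\|_1$. Moreover,
$$\|1-\Phi(1)\|_1=\|1-\Psi(1)\|_1=2\theta\sum_w\rho_w/d_w\le2\Omega\theta .$$
It follows that $\|\Phi(X)-1\|_1\le\|X-1\|_1+2\Omega\theta$, and likewise for $\Psi$. For contractions we also have $\|XX'-1\|_1\le\|X-1\|_1+\|X'-1\|_1$. By induction, each noncrossing pairing is within $2k\Omega\theta$ of one.

The number of noncrossing pairings is the Catalan number $\mathrm{Cat}_k\le4^k$. Collecting the three estimates,
$$\big|\mathbb E\operatorname{tr}(Y^\dagger Y)^k-\mathrm{Cat}_k\big|\le4^k\,2k\Omega\theta+(2k)^{2k}\Big(\frac{\Omega^2}\theta\Big)^k\Big(4^{-L}+\frac2{n_P}\Big). \tag{C1}$$

*d. Conclusion.* The Catalan numbers are the even moments of the density $\pi^{-1}\sqrt{4-x^2}$ on $[0,2]$. The function $(1-\phi^2)^2$ is a polynomial of degree $8p+2$ in $x^2$, and the absolute values of its coefficients sum to $e^{O(p)}$.

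Choose $c_1$ large, and then $c_2$ large. Since $2^L\ge n_P$, the errors (C1) then contribute at most $1/(2\sqrt p)$ in total. This choice also ensures $1/\theta\le2^L$, so the projectors $P_w$ fit on the chain.

On $[0,2]$ the density is at most $2/\pi$, and $(1-\phi^2)^2\le2(1-\phi)$. Hence
$$\mathbb E\|1-\phi(Y)^\dagger\phi(Y)\|_2^2\le\frac4\pi\int_0^2(1-\phi)\,dx+\frac1{2\sqrt p}=\frac{4}{\pi Z(2p+1)}+\frac1{2\sqrt p}\le\frac2{\sqrt p}. \qquad∎$$
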